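\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}_{\ell}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Griff}{\mathrm{Griff}}

\begin{document}

\title[The graded pieces of Ma's filtration]{The graded pieces of Ma's filtration on unramified cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
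\subjclass[2020]{14F43, 14C25, 14E08}
\keywords{unramified cohomology, Bloch--Ogus spectral sequence, Griffiths group, unirational variety, Pfister quadric}

\begin{abstract}
For a smooth complex projective variety $X$ with small $\CH_0(X)$, Ma constructed a filtration of length $[k/2]$ on $H^k_{nr}(X,\QZ)$. We determine the filtered groups that embed strictly into one of these groups: they are the countable groups of finite exponent whose first step is finite. The variety can be taken unirational, or of the least possible dimension $k$ with $\CH_0(X)=\Z$. In particular, all graded pieces after the first can be infinite at once. By contrast, for bundles of $j$-fold Pfister quadrics over a rational base, $j\geq4$, we prove that only the last graded piece can be nonzero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In low degree, the unramified cohomology $H^k_{nr}(X,\QZ)$ of a smooth complex projective variety with small $\CH_0(X)$ has a concrete meaning. It is the torsion of $H^3(X,\Z)$ for $k=2$ (Artin--Mumford \cite{AM}), and it measures the failure of the integral Hodge conjecture in degree $4$ for $k=3$ (Colliot-Th\'el\`ene--Voisin \cite{CTV}). For $k=4$ it also involves torsion in the Griffiths group $\Griff^3(X)$ (Voisin \cite{Vo}, Ma \cite{Ma1}).

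Let $k>1$ and $s=[k/2]$, and suppose that $\CH_0(X)$ is supported in dimension $<k$. Ma \cite[Theorem 1.1]{Ma2} unified these results by means of a filtration
\begin{equation}\label{eqn:filtration}
0=F_0\subset F_1\subset\cdots\subset F_s=H^k_{nr}(X,\QZ).
\end{equation}
He identified $F_1$ with the higher Artin--Mumford invariant, that is, the torsion subgroup of $H^{k+1}(X,\Z)$ modulo classes of coniveau $\geq 2$. For even $k$ he exhibited $F_2/F_1$ as a subquotient of $\Griff^{k/2+1}(X)$. This leaves open how large the graded pieces can be, and whether the filtration really has $s$ steps.

We answer these questions in every degree. Let $G$ be an abelian group with a filtration $0=G_0\subset G_1\subset\cdots\subset G_s=G$. A \emph{strict embedding} of $G$ is an injective homomorphism $G\to H^k_{nr}(X,\QZ)$ under which the inverse image of $F_i$ is $G_i$ for every $i$.

\begin{theorem}\label{main1}
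Let $k>1$, and let $G$ be an abelian group with a filtration of length $s=[k/2]$. The following conditions are equivalent.
\begin{enumerate}
\item $G$ embeds strictly into $H^k_{nr}(X,\QZ)$ for some smooth complex projective variety $X$ with $\CH_0(X)$ supported in dimension $<k$.
\item $G$ is countable and of finite exponent, and $G_1$ is finite.
\end{enumerate}
If they hold and $nG=0$ with $n>1$, then $X$ can be chosen of either of the following types:
\begin{itemize}
\item[(a)] $\dim X=k$ and $\CH_0(X)=\Z$;
\item[(b)] $X$ is unirational of dimension $k+n-1$, and is birational to a Severi--Brauer fibration over $\proj^k$.
\end{itemize}
\end{theorem}

Thus the length $[k/2]$ is optimal, even for conic bundles over $\proj^k$. On a single unirational variety, every $F_i/F_{i-1}$ with $i\geq2$ can contain infinitely many independent elements of order $n$. The dimension in (a) is optimal too, since $H^k_{nr}$ vanishes in dimension $<k$.

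The closest earlier results concern $k=4$, where $F_2/F_1$ is a subgroup of $\Griff^3(X)$. Schreieder \cite{Sc2} showed that this subgroup can be infinite on the product of an Enriques surface and an abelian threefold, and can be nonzero on a fivefold with $\CH_0=\Z$. Alexandrou \cite{Al} obtained infinite torsion of every order in $\Griff^3$ of fivefolds, and Lange \cite{La} recently found a conic bundle over $\proj^4$ with $\Griff^3/2\neq0$. The fourfolds of type (a) should be compared with the vanishing of $\Griff_1$ for rationally connected varieties (\cite{HW}, \cite{TX}). In higher degree, refined unramified cohomology relates \eqref{eqn:filtration} to cycles and higher cycles (\cite{Sc1}, \cite{KZ}), and infinite groups of torsion higher cycles are constructed in \cite{AZ}. To our knowledge, these works do not determine which graded pieces of \eqref{eqn:filtration} occur.

Ma also asked in which step $F_i$ the classes constructed by Galois cohomology lie. A standard source of such classes is given by Pfister quadrics over rational function fields, as in the work of Colliot-Th\'el\`ene--Ojanguren \cite{CTO}, Asok \cite{As} and Schreieder \cite{Sc3}. For these we can determine the filtration.

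\begin{theorem}\label{main2}
Let $j\geq4$, and let $X$ be a smooth complex projective variety whose function field is that of a $j$-fold Pfister quadric, or of one of its neighbors, over $\C(t_1,\dots,t_N)$. Then for every $k\geq4$ the filtration of $H^k_{nr}(X,\QZ)$ satisfies
\[
F_1=\cdots=F_{[k/2]-1}=0.
\]
\end{theorem}

In particular, the nonzero classes of degree $k\geq4$ on the quadric bundles of \cite{As} and \cite{Sc3} are seen only by the last graded piece, and the higher Artin--Mumford invariant of these varieties is zero in that degree. Theorem \ref{main1}(b) with $n=2$ shows that the statement fails for $j=2$.

Ma's second theorem \cite[Theorem 1.2]{Ma2} gives a filtration of length $[k/2]$ on $H^{d-k}(X,\HH^d(\QZ))$, where $d=\dim X$. It is optimal in the same sense.

\begin{corollary}\label{cor:homology}
Let $d\geq k>1$. Every filtered group as in Theorem \ref{main1}(2) embeds strictly into $H^{d-k}(X,\HH^d(\QZ))$ for some smooth projective $d$-fold $X$ with $\CH_0(X)=\Z$.
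\end{corollary}

To prove Theorem \ref{main1} we first construct infinitely many unramified classes of degree $2m+1$ that extend outside codimension $m+1$. The underlying cycles are the generalized Heegner cycles of \cite{BDP}, with the CM curve replaced by a very general elliptic curve. We separate them by isogenies and ramification, an idea of Nori \cite{No} that is used with finite coefficients in \cite{To} and \cite{Di}, among others. We then realize these classes as residues along part of a discriminant, as in \cite{AM}. Their position in the filtration is found by two degenerations. One of them is the degeneration of an elliptic curve used by Gabber and Colliot-Th\'el\`ene \cite{CT2}.

\begin{remark}
Theorem \ref{main1} classifies filtered subgroups. We do not know whether every finite filtered group is isomorphic to the whole of some $H^k_{nr}(X,\QZ)$. We also do not decide which graded pieces occur for the quotient varieties of the Noether problem.
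\end{remark}

\textbf{Notation.}
For an abelian group $G$ we put $G/n=G/nG$. Tate twists are trivialized by the complex roots of unity, and $(h)$ denotes the Kummer class of a function $h$. Auxiliary smooth varieties are quasi-projective and of pure dimension, but may be disconnected.

\section{Bloch--Ogus theory}\label{sec:BO}

\subsection{The filtration}
Let $U$ be a smooth complex variety and $\Lambda$ an abelian group. We write $E_r^{p,q}(U)$ for the coniveau spectral sequence with coefficients in $\Lambda$. It has $E_2^{p,q}=H^p(U,\HH^q(\Lambda))$, and from $E_2$ on it is the Leray spectral sequence for the map from the classical to the Zariski topology (\cite{BO}, \cite{Pa}). Following \cite{Sc1}, we put
\[
H^m(U_{(r)},\Lambda)=\varinjlim H^m(U\setminus Z,\Lambda),
\]
where $Z$ runs over the closed subsets of codimension $>r$. By purity, this is $H^m(U,\Lambda)$ when $2r\geq m$. For $r\geq2$, the exact couple defining the spectral sequence gives the following descriptions.
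\begin{itemize}
\item $E_r^{0,q}$ consists of the classes in $H^q(U_{(0)})$ that lift to $H^q(U_{(r-1)})$.
\item $E_r^{1,q}$ consists of the classes in $H^{q+1}(U_{(1)})$ that vanish on $U_{(0)}$ and lift to $H^{q+1}(U_{(r)})$.
\end{itemize}
An unramified class $\alpha$ of degree $q-1$ on a resolution of a divisor $D\subset U$ is a cocycle of the Gersten complex. We denote its class in $E_2^{1,q}(U)$ by $[D,\alpha]$.

By the Bloch--Kato conjecture \cite{Voe}, the group $H^q(U_{(0)},\Z)$ is torsion-free and its quotient modulo $n$ is $H^q(U_{(0)},\Z/n)$. The same holds for the sheaves $\HH^q$ (\cite[\S3]{CTV}). Hence there is a connecting map
\[
\beta\colon H^k_{nr}(U,\QZ)\to H^1(U,\HH^k(\Z)).
\]
With $\Z$-coefficients, we define
\begin{equation}\label{eqn:defF}
F_i=\beta^{-1}(E^{1,k}_{s+2-i}),\qquad 1\leq i\leq s.
\end{equation}
If $U$ is projective with $\CH_0$ supported in dimension $<k$, then $\beta$ is an isomorphism onto the torsion subgroup, and \eqref{eqn:defF} is the filtration of \cite{Ma2}.

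Since $\Zl$ is flat over $\Z$, we may use $\Zl$-coefficients for the $\ell$-primary part. If all residues of $\omega\in H^k(U_{(0)},\Zl)$ are divisible by $n$, then $\omega\otimes\frac1n$ is unramified, and
\begin{equation}\label{eqn:beta}
\beta(\omega\otimes\tfrac1n)\ \text{ is the class of the cocycle }\ (\tfrac1n\partial_D\omega)_D.
\end{equation}

\begin{lemma}\label{lem:functorial}
Let $X$ be smooth and projective, let $U$ be smooth, and let $r\geq2$.
\begin{enumerate}
\item Pullback by a rational map $U\dashrightarrow X$ preserves $E_r^{0,q}$ and $F_i$. In particular, the $F_i$ are stable birational invariants.
\item If $\tilde D$ is a resolution of a divisor $D\subset X$ and $\alpha\in E_r^{0,q-1}(\tilde D)$, then $[D,\alpha]\in E_r^{1,q}(X)$.
\item If $\phi\colon E\to E'$ is an isogeny of elliptic curves, then $\phi^*\phi_*$ is multiplication by $\deg\phi$ on $H^q_{nr}(U\times E,\Lambda)$.
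\end{enumerate}
\end{lemma}

\begin{proof}
(1) For morphisms this is the functoriality of the Leray spectral sequence. In general, resolve the map by a projective birational morphism $U'\to U$ with $U'$ smooth. The Gysin map sends $H^*(U'_{(r)})$ to $H^*(U_{(r)})$. It is the identity over the open set where $U'\to U$ is an isomorphism, whose complement has codimension $\geq2$. The claim now follows from the descriptions above.

(2) The Gysin map sends $H^{q-1}(\tilde D_{(r-1)})$ to $H^{q+1}(X_{(r)})$.

(3) It suffices to show that translations act trivially. Pull back an unramified class by the action map $(U\times E)\times E\to U\times E$. The result is represented by a cohomology class outside codimension $2$, hence on $U'\times E$ for some dense open $U'\subset U\times E$. Its restriction to $U'\times\{e\}$ is independent of $e$.
\end{proof}

\subsection{Specialization}\label{ssec:sp}
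Let $\Omega\subset\C$ be a countable algebraically closed field. We call a class \emph{defined over $\Omega$} if it lives on an open set defined over $\Omega$. Let $\Delta$ be a smooth connected curve over $\Omega$, with points $o\in\Delta(\Omega)$ and $\eta\in\Delta(\C)\setminus\Delta(\Omega)$. For a smooth $\Omega$-morphism $\UU\to\Delta$ and $\Lambda=\Z/\ell^e$ or $\Zl$, there are specialization maps between the complex fibers,
\[
\mathrm{sp}\colon H^m((\UU_\eta)_{(r)},\Lambda)\to H^m((\UU_o)_{(r)},\Lambda).
\]

We recall the construction (cf.\ \cite{Sc2}). Choose a uniformizer $t$ at $o$, and extend $\Omega(\eta)\subset\Omega((t))$ to an embedding of $\C$ into $\overline{\C((t))}$. A closed subset of $\UU_\eta$ of codimension $>r$ becomes defined over some $\C((t^{1/d}))$. Its closure over $\C[[t^{1/d}]]$ is flat, so it meets $\UU_o$ in codimension $>r$. The complement of this closure is smooth over the base, and local acyclicity gives a map from the \'etale cohomology of its geometric generic fiber to that of its special fiber. For $\Zl$ we take the inverse limit on each open set.

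These maps are compatible with change of $r$, cup products and flat pullback. If a class is the restriction of a class defined over $\Omega$ on the total space, then $\mathrm{sp}$ sends it to the restriction of that class to $\UU_o$.

Fix a transcendental number $a$, and consider the affine curves
\begin{equation}\label{eqn:Cq}
y^2=(x^2-a^2)(1-q^2x^2).
\end{equation}
For $q=0$ this is $\Gm$, with coordinate $z=x+y$. Suppose that $a\in\Omega$ and $q\notin\Omega$, and let $C_q$ be the smooth completion, a curve of genus one. A circle generating $H_1(\Gm)$ deforms to a loop around the segment $[-a,a]$, which is primitive in the homology of the nearby complete curves. Thus we can choose
\[
\gamma\in H^1(C_q,\Zl)\quad\text{with}\quad \mathrm{sp}(\gamma)=(z).
\]

\begin{lemma}\label{lem:residue}
Let $V$ and $S$ be smooth varieties over $\Omega$, and let $N\subset V\times C_q^j$ be a dense open set defined over $\overline{\Omega(q)}$. There are a dense open set $N'\subset V$ and maps
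\[
\rho\colon H^{m+j}((N\times S)_{(r)},\Zl)\to H^m((N'\times S)_{(r)},\Zl),
\]
compatible with change of $r$, such that $\rho(\alpha\times\gamma^{\times j})=\pm\alpha$ for every $\alpha\in H^m((V\times S)_{(r)},\Zl)$ defined over $\Omega$.
\end{lemma}

\begin{proof}
After shrinking, $N$ is defined over $\Omega(q)$ and specializes to a dense open set $N_0\subset V\times\Gm^j$. First apply $\mathrm{sp}$. Next, take the residue along $z_j=0$ in $V\times\Gm^{j-1}\times\A^1\times S$, after removing the closure of the complement of $N_0\times S$. What remains of this divisor is $N_1\times S$, with $N_1$ dense in $V\times\Gm^{j-1}$. The closure of a subset of codimension $>r$ meets the divisor in codimension $>r$, so the residue respects the index $r$. Repeat this for $z_{j-1},\dots,z_1$.
\end{proof}

\section{The graded pieces}\label{sec:graded}

We fix $n>1$, and $\ell$ denotes a prime divisor of $n$. The varieties constructed below do not depend on $\ell$.

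\subsection{Classes from isogenies}
Let $M$ be a connected component of the modular curve of full level $n^2$ over $\overline\Q$. Let $\overline M$ be its completion, and let $\EE\to\overline M$ be the identity component of the N\'eron model of the universal curve. Multiplication by $\ell$ on the N\'eron model defines a $(\Z/\ell)^2$-torsor over $\EE$, hence classes $\chi_1,\chi_2\in H^1(\EE,\Z/\ell)$.

For $i=1,2$, choose a cusp $c_i$ at which the $i$-th factor of the level structure lies in $\EE_{c_i}=\Gm$. On this fiber $\chi_i$ is a nonzero multiple of the Kummer class of the coordinate, and $\chi_{3-i}$ is zero.

Over $M\cup\{c_2\}$, the second factor is a finite \'etale subgroup $H\simeq\Z/n^2$ of $\EE$. Consider
\[
\EE\xrightarrow{\ \phi\ }\EE'=\EE/nH\xleftarrow{\ \psi\ }\EE''=\EE/H,
\qquad\theta=\psi^*\phi_*,
\]
where $\phi$ is the projection and $\psi$ is induced by multiplication by $n$. Over $M$ both are cyclic isogenies of degree $n$. At $c_2$, the map $\phi$ is the $n$-th power map of $\Gm$ and $\psi$ is an isomorphism. So on $\EE''_{c_2}$ the class $\theta\chi_2$ is a nonzero multiple of the Kummer class, and $\theta\chi_1$ is zero.

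Choose $q_0$ transcendental over $\Q(a)$, and put $\Omega_0=\overline{\Q(a,q_0)}$. Choose a function $x\colon\overline M\to\proj^1$ over $\overline\Q$ with a simple pole at $c_1$, and form the double cover
\[
\pi\colon T=\overline M\times_{\proj^1}C_{q_0}\to\overline M.
\]
Its branch locus $B=x^{-1}\{\pm a,\pm q_0^{-1}\}$ consists of transcendental points. Hence $T$ is smooth and connected, and the points of $B$ are neither cusps nor CM points.

Choose $\lambda\in M(\C)\setminus M(\Omega_0)$, and put $K=\Omega_0(\lambda)$ and $\Omega_1=\overline K$. Let $E,E',E''$ be the fibers of $\EE,\EE',\EE''$ at $\lambda$. For $m\geq1$, let $T_m\to T$ be a smooth projective compactification, over $\Omega_0$, of the $m$-th fiber power of the universal curve over $\pi^{-1}(M)$. We put
\[
V_m=T_m\times E^{m-1},\qquad\dim V_m=2m.
\]

\begin{proposition}\label{prop:seed}
For every $m\geq1$ there is an infinite sequence of classes
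\[
\alpha_1,\alpha_2,\dots\in H^{2m+1}((V_m\times E)_{(m)},\Zl),
\]
defined over $\Omega_1$, such that the $\theta\alpha_i$ are linearly independent in the Galois cohomology $H^{2m+1}(\C(V_m\times E''),\Z/\ell)$.
\end{proposition}

\begin{proof}
We may work over $\Omega_1$, because extending an algebraically closed ground field is injective on the Galois cohomology of function fields. Put $Y=V_m\times E=T_m\times E^m$, and
\[
b=\chi_1\times\chi_2-\chi_2\times\chi_1\in H^2(\EE\times E,\Z/\ell).
\]
Let $b_i$ be the pullback of $b$ by the $i$-th factors of $T_m$ and $E^m$. It is defined outside the union $Y_\infty$ of the fibers of $Y\to T$ over the cusps.

\emph{Step 1: the classes.}
Let $\Sigma\subset T(\Omega_1)$ be the set of points $t$ for which there is an isogeny $E\to\EE_{\pi(t)}$ of degree prime to $n$ respecting the level structures. On $E\times E$ the class $b$ is a multiple of the divisor class $[\text{diagonal}]-[E\times0]-[0\times E]$. Such an isogeny preserves $\chi_1$ and $\chi_2$. Pushing forward by it, we see that $b$ is a divisor class on $\EE_{\pi(t)}\times E$ for all $t\in\Sigma$.

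Let $R\subset\Omega_1(T)^\times/\ell$ be the group of functions whose divisor modulo $\ell$ is supported on $\Sigma$. For $h\in R$ put
\[
\alpha_h=(h)\cup b_1\cup\cdots\cup b_m.
\]
This class is defined outside $Y_\infty$ and finitely many fibers $Y_t$ with $t\in\Sigma$. Its residue along $Y_t$ is a multiple of a product of $m$ divisor classes. By the Gysin sequence, $\alpha_h$ extends across $Y_t$ outside a subset of codimension $m+1$ in $Y$. The obstruction to extending it across $Y_\infty$ lies in $H^{2m+2}_{Y_\infty}(Y,\Z/\ell)$, a finite group independent of $h$.

The obstruction to lifting an element of $H^{2m+1}(Y_{(m)},\Z/\ell)$ to $\Zl$-coefficients is an $\ell$-torsion element of the middle term of the exact sequence
\[
H^{2m+2}(Y,\Zl)\to H^{2m+2}(Y_{(m)},\Zl)\to\bigoplus_{\operatorname{codim}Z=m+1}H^1(Z_{(0)},\Zl).
\]
The first term is finitely generated and the last is torsion-free, so this obstruction also lies in a finite group. Therefore, for $h$ in a subgroup of finite index of $R$, the class $\alpha_h$ agrees at the generic point with the reduction of an element of $H^{2m+1}(Y_{(m)},\Zl)$.

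Put $\Theta=b_1\cup\cdots\cup b_{m-1}\cup\theta b_m$, so that $\theta\alpha_h=(h)\cup\Theta$. It remains to prove that the subgroup $R\cup\Theta$ of $H^{2m+1}(\Omega_1(V_m\times E''),\Z/\ell)$ is infinite.

\emph{Step 2: a nonzero element.}
Let $e\in H^1(T,\Z/\ell)\subset R$ be the pullback of the class $\gamma$ of $C_{q_0}$. We claim that $e\cup\Theta\neq0$. Specialize $\lambda$ to $c_2$, and then $q_0$ to $0$. Up to a nonzero scalar, $e\cup\Theta$ becomes
\[
(z)\cup\chi_1^{(1)}\cup(v_1)\cup\cdots\cup\chi_1^{(m)}\cup(v_m).
\]
Here the $v_i$ are coordinates on $\Gm^m$, and $\chi_1^{(i)}$ comes from the $i$-th factor of the fiber power of $\EE$ over $\overline M\times_{\proj^1}\proj^1_z$. Since $x$ has a simple pole at $c_1$, the function $z$ is a uniformizer of this curve at $(c_1,0)$. The residue along the fiber over this point is a nonzero multiple of $(u_1)\cup(v_1)\cup\cdots\cup(u_m)\cup(v_m)$, where the $u_i$ are coordinates on $\EE_{c_1}^m$. This symbol is nonzero, which proves the claim.

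\emph{Step 3: infinitude.}
Embed $T$ in its Jacobian over $\Omega_0$, and let $T'\to T$ be the pullback of multiplication by $\ell$. Fix $t_0\in T(\Omega_1)$ over $\lambda$, and $t_0'\in T'(\Omega_1)$ over $t_0$. The map $h\mapsto(h)\cup\Theta$ is equivariant for $\operatorname{Gal}(\Omega_1/K)$. Suppose that its image is finite. Then there is a finite extension $K'/K$ such that $\operatorname{Gal}(\Omega_1/K')$ fixes $t_0'$ and every element of this image.

We regard $K'/K$ as a cover of $\overline M$. The homomorphisms from any elliptic curve to a non-CM elliptic curve form a cyclic group, so at most one prime occurs among their degrees. Hence there is a prime $p\equiv1\pmod{n^2}$ such that no branch point of $K'/K$ in $M$ is $p$-isogenous to a point of $B$. Let $M\leftarrow M_p\to M$ be the Hecke correspondence, whose two projections are finite \'etale. Choose $\tilde\lambda\in M_p(\Omega_1)$ with first projection $\lambda$, and let $\lambda'$ be its second projection.

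Let $I\subset\operatorname{Gal}(\Omega_1/\Omega_0(\lambda'))$ be the closed subgroup generated by the inertia groups of all places of $\Omega_1/\Omega_0$ at which $\lambda'$ specializes into $B$. At such a place, $\lambda$ specializes to a point $p$-isogenous to a point of $B$, so $K'/K$ is unramified there. As $M_p\to M$ is \'etale, the field $K'(\tilde\lambda)$ is unramified over $\Omega_0(\lambda')$ at this place. It follows that $I\subset\operatorname{Gal}(\Omega_1/K')$.

Choose $t\in T(\Omega_1)$ over $\lambda'$, and $t'\in T'(\Omega_1)$ over $t$. We identify $H^1(T,\Z/\ell)$ with $\operatorname{Jac}(T)[\ell]=H_1(T,\Z/\ell)$. The norm $\pi_*e$ is zero, since it is pulled back from $\proj^1$. The map $\pi_1(T)\to\pi_1(\overline M)$ is surjective, because the double cover is ramified. Its kernel therefore contains an element with homology class $e$. Lift this element to
\[
\pi_1(T\setminus\pi^{-1}B,t)\subset\pi_1(\overline M\setminus B,\lambda').
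\]
The lift dies in $\pi_1(\overline M)$, so it is the image of some $\sigma\in I$. By construction, $\sigma t'=t'+e$ and $\sigma t_0'=t_0'$.

Let $D$ be a divisor on $T$ of class $t'-t_0'$, and let $h$ be a function with divisor $t-t_0-\ell D$. Then $h\in R$, since $t,t_0\in\Sigma$. The divisor of $h/\sigma h$ is $\ell(\sigma D-D)$, so $(h)-(\sigma h)=\pm e$. But $\sigma$ fixes $(h)\cup\Theta$. Thus $e\cup\Theta=0$, contrary to Step 2.
\end{proof}

We also let $V_0$ be a finite set of $\nu$ points, with $\nu\geq1$ arbitrary. For $m=0$, let $\alpha_1,\dots,\alpha_\nu\in H^1(V_0\times E,\Zl)$ be lifts of $\chi_2$ supported on the individual components. Since $\theta\chi_2\neq0$, the $\theta\alpha_i$ are again independent modulo $\ell$.

\subsection{The varieties}
Choose $q_1\notin\Omega_1$, and put $C=C_{q_1}$ and $\Omega_2=\overline{\Omega_1(q_1)}$. From now on $\gamma$ denotes the class on $C$. Consider the smooth projective variety
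\[
V=\coprod_{m=0}^{s-1}V_m\times C^{k-2-2m},\qquad\dim V=k-2.
\]
Choose a squarefree polynomial $P\in\Omega_2[t_1,\dots,t_{k-1}]$ whose zero set is birational to $V$. After a general affine change of coordinates, $P$ is coprime to $P^-=P(-t_1,t_2,\dots,t_{k-1})$. Choose $q_2\notin\Omega_2$, and let $W$ be the cyclic cover of $\A^{k-1}$ given birationally by
\begin{equation}\label{eqn:W}
w^n=f,\qquad f=\frac{P}{P+q_2}\cdot\frac{P^-+q_2}{P^-}.
\end{equation}
The function $f$ has a simple zero along each component of $\{P=0\}$.

All quotients in this subsection are taken up to birational equivalence. Let $\iota$ act on $W$ by $t_1\mapsto-t_1$ and $w\mapsto w^{-1}$, and on $E,E',E''$ by $-1$. Put
\[
\tilde J=E'\times\A^{k-1},\qquad J=\tilde J/\iota.
\]
If $x,y$ are Weierstrass coordinates on $E'$, then $\C(J)=\C(x,yt_1,t_2,\dots,t_{k-1})$. So $J$ is a rational $k$-fold. The components of $E'\times\{P=0\}$ define distinct divisorial valuations of $\C(J)$, which we call \emph{marked}. They split in $\tilde J$, and their residue fields are the function fields of the components of $V\times E'$.

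\emph{Type} (a).
Identify $\ker\psi$ with $\mu_n$, and let it act diagonally on $E''\times W$. Put $\tilde X=(E''\times W)/\mu_n$, and let $X_a$ be a smooth projective model of $\tilde X/\iota$. We have
\begin{equation}\label{eqn:Xtilde}
\C(\tilde X)=\C(\tilde J)\bigl(\sqrt[n]{fg'}\bigr),
\end{equation}
where $g'\in\C(E')$ is a Kummer generator for $\psi$. Hence $X_a$ has degree $n$ over $J$ and is totally ramified at the marked valuations.

We have $\CH_0(X_a)=\Z$, by the argument of \cite{BKL}. Indeed, over a general point of $\A^{k-1}/\iota$, the map $X_a\dashrightarrow J$ is the isogeny $\psi$. So the points of a general fiber over $J$ have the same class in $\CH_0(X_a)\otimes\Q$. Since $J$ is rational, it follows that $\CH_0(X_a)\otimes\Q=\Q$. The Albanese variety is then trivial, and Roitman's theorem \cite{Roi} excludes torsion.

\emph{Type} (b).
Let $e_i$, $i\in\Z/n$, be a basis of $\C^n$. The group $\Gamma=(\ker\phi\times\mu_n)\rtimes\langle\iota\rangle$ acts on $\proj^{n-1}$ as follows: a generator of $\ker\phi$ acts by $e_i\mapsto e_{i+1}$, an element $\zeta\in\mu_n$ by $e_i\mapsto\zeta^ie_i$, and $\iota$ by $e_i\mapsto e_{-i}$. Let $X_b$ be a smooth projective model of
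\[
(E\times W\times\proj^{n-1})/\Gamma.
\]
Its generic fiber over $J=(E\times W)/\Gamma$ is a Severi--Brauer variety of dimension $n-1$. Over $\C(\tilde J)$ its Brauer class is the cyclic algebra $(f,g)_n$, where $g\in\C(E')$ is a Kummer generator for $\phi$.

The subgroup $\mu_n\rtimes\langle\iota\rangle$ acts linearly on $\C^n$. So the Severi--Brauer variety splits over the rational variety $(E\times\A^{k-1})/\iota$, and $X_b$ is unirational. It also splits over $\tilde X$: there $(f,g)_n=-(g',g)_n$ by \eqref{eqn:Xtilde}, and $(g',g)_n=0$ by Tsen's theorem.

In the rest of this section $X$ denotes either $X_a$ or $X_b$. In both cases we have rational maps
\begin{equation}\label{eqn:test}
\tilde X\dashrightarrow X\dashrightarrow J
\end{equation}
whose composite is the natural projection.

\subsection{The classes and their position}

\begin{lemma}\label{lem:omega}
For every $\alpha\in H^{k-1}_{nr}(V\times E,\Zl)$ there is a unique $\omega(\alpha)\in H^k(J_{(0)},\Zl)$ with residue $\phi_*\alpha$ at the marked valuations and residue zero at all other divisorial valuations of $\C(J)$.
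\end{lemma}

\begin{proof}
Take a smooth projective model of $J$ on which the marked valuations are divisors. The groups $H^p(-,\HH^k)$ are birational invariants of $k$-folds (\cite[\S3]{CTV}), and they vanish on $\proj^k$ for $p=0,1$. Hence the Gersten cocycle $\phi_*\alpha$ is the boundary of a unique class. By uniqueness, this class does not change when we pass to a higher model. Every divisorial valuation is a divisor on some higher model.
\end{proof}

Let $\xi(\alpha)$ be the pullback of $\omega(\alpha)\otimes\frac1n$ to the generic point of $X$.

\begin{lemma}\label{lem:upper}
The class $\xi(\alpha)$ lies in $H^k_{nr}(X,\QZ)$. If $\alpha\in E_r^{0,k-1}(V\times E)$, then $\beta\xi(\alpha)\in E_r^{1,k}(X)$.
\end{lemma}

\begin{proof}
Let $D\subset X$ be a prime divisor, with resolution $\tilde D$. By \eqref{eqn:beta} and Lemma \ref{lem:functorial}(2), it is enough to show that $\partial_D\omega(\alpha)\in nE_r^{0,k-1}(\tilde D)$.

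The valuation of $D$ restricts on $\C(J)$ to the trivial valuation or to a multiple of a divisorial one. So the residue is zero unless the restriction is $e$ times a marked valuation, for some $e\geq1$. In that case the residue is $e$ times the pullback of $\phi_*\alpha$ to $\tilde D$. For $X_a$ we have $e=n$, and Lemma \ref{lem:functorial}(1) finishes the proof.

For $X_b$, the algebra $(f,g)_n$ is defined over the completion of $\C(J)$ at the marked valuation, and it splits over the completion of $\C(X)$ at $D$. Taking its residue, we find that $g^e$ is an $n$-th power in $\C(D)$. Hence $g$ is a $d$-th power, where $d=n/\gcd(e,n)$. Factor $\phi$ as
\[
E\xrightarrow{\phi_1}E_1\xrightarrow{\phi_2}E',\qquad\deg\phi_2=d.
\]
Then $\tilde D\dashrightarrow V\times E'$ lifts to $V\times E_1$. By Lemma \ref{lem:functorial}(3) we have $\phi_2^*\phi_*\alpha=d\,\phi_{1*}\alpha$, and $\phi_{1*}\alpha$ lies in $E_r^{0,k-1}$ because $\phi_1$ is finite. Since $n$ divides $ed$, we conclude by Lemma \ref{lem:functorial}(1).
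\end{proof}

To see that these classes do not lie in an earlier step, we use the surfaces
\[
S=(E''\times(\proj^1\setminus\mu_n))/\mu_n\ \subset\ \overline S=(E''\times\proj^1)/\mu_n.
\]
The surface $\overline S$ is a $\proj^1$-bundle over $E'$. We identify $E'$ with its section $w=0$, which lies in $S$. The curve $\overline S\setminus S$ is isomorphic to $E''$ and maps to $E'$ by $\psi$.

\begin{lemma}\label{lem:detect}
Let $N$ be smooth and let $\alpha'\in H^q_{nr}(N\times E',\Zl)$. If $[N\times E',\alpha']=0$ in $E_2^{1,q+1}(N\times S)$, then $\psi^*\alpha'$ is divisible by $n$.
\end{lemma}

\begin{proof}
There is a class at the generic points of $N\times S$ whose only residue on $N\times S$ is $\alpha'$. Let $\alpha''$ be its residue along $N\times E''\subset N\times\overline S$. The total residue is a Gersten cocycle and the two divisors are disjoint, so $\alpha''$ is unramified on $N\times E''$. The reciprocity law on the generic fibers of the $\proj^1$-bundle gives $\alpha'+\psi_*\alpha''=0$. By Lemma \ref{lem:functorial}(3), $\psi^*\alpha'=-n\alpha''$.
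\end{proof}

Fix $m$ with $0\leq m\leq s-1$, and put $j=k-2-2m$. Let $L$ be the free $\Zl$-module spanned by the classes $\alpha_i$ on $V_m\times E$. Extending by zero to the other components of $V\times E$, we define
\[
\xi_m\colon L/n\to H^k_{nr}(X,\QZ),\qquad\alpha\mapsto\xi(\alpha\times\gamma^{\times j}).
\]

\begin{proposition}\label{prop:position}
The map $\xi_m$ is injective. The image of $\xi_0$ lies in $F_1$. For $m\geq1$, the image of $\xi_m$ lies in $F_{s+1-m}$ and meets $F_{s-m}$ in a finite group.
\end{proposition}

\begin{proof}
The class $\alpha\times\gamma^{\times j}$ is global if $m=0$, and lies in $E_{m+1}^{0,k-1}$ if $m\geq1$. The two inclusions therefore follow from Lemma \ref{lem:upper} and \eqref{eqn:defF}.

For the other assertions we let $q_2$ tend to $0$. Choose an open set $O\subset\A^{k-1}$ over $\Omega_2$ on which $P^-$ is invertible, and such that $N=O\cap\{P=0\}$ is isomorphic to a dense open subset of $V_m\times C^j$. Put $\epsilon=1+q/P^-$, where $q$ is a variable. With $q$ in place of $q_2$, equation \eqref{eqn:W} reads
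\[
P=q\cdot\frac{w^n}{\epsilon-w^n}.
\]
This defines a hypersurface in the open subset $\{\epsilon\neq0,\ w^n\neq\epsilon\}$ of $\A^1_q\times O\times\proj^1_w$. Let $\mathcal W$ be its smooth locus over $\A^1_q$, and put $\UU=(E''\times\mathcal W)/\mu_n$. Then $\UU\to\A^1_q$ is smooth, the fiber $\UU_{q_2}$ is birational to $\tilde X$, and
\[
\UU_0=N\times S.
\]

The fiber $\UU_{q_2}$ is quasi-finite over $E'\times O$. So its only divisors over marked valuations are the components of $\{w=0\}$, which is open in $N\times E'$ and has ramification index $n$. By \eqref{eqn:beta}, the pullback of $\xi_m(\alpha)$ along \eqref{eqn:test} satisfies
\begin{equation}\label{eqn:pullback}
\beta\bigl(\xi_m(\alpha)|_{\UU_{q_2}}\bigr)=[\{w=0\},\ \phi_*\alpha\times\gamma^{\times j}].
\end{equation}
The right side is the restriction of a Gysin class on $\UU$, defined over $\Omega_2$ outside a subset of fiberwise codimension $\geq2$. Apply $\mathrm{sp}$, and then the map $\rho$ of Lemma \ref{lem:residue} with $\Omega=\Omega_1$. Up to sign, \eqref{eqn:pullback} is sent to
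\[
\kappa(\alpha)=[N'\times E',\phi_*\alpha]\in H^{2m+3}((N'\times S)_{(1)},\Zl),
\]
where the dense open set $N'\subset V_m$ does not depend on $\alpha$. In particular, $\kappa$ factors through $\xi_m$.

If $\kappa(\alpha)=0$, then $\theta\alpha$ is divisible by $n$ in $H^{2m+1}((V_m\times E'')_{(0)},\Zl)$, by Lemma \ref{lem:detect}. This group is torsion-free and the $\theta\alpha_i$ are independent modulo $\ell$, so $\alpha\in nL$. Thus $\kappa$ is injective on $L/n$, and so is $\xi_m$.

Finally, let $m\geq1$ and suppose that $\xi_m(\alpha)\in F_{s-m}$. By Lemma \ref{lem:functorial}(1), the class \eqref{eqn:pullback} lies in $E^{1,k}_{m+2}(\UU_{q_2})$, so it lifts to $(\UU_{q_2})_{(m+2)}$. Since $\mathrm{sp}$ and $\rho$ are compatible with change of $r$, the class $\kappa(\alpha)$ lies in the image of
\[
H^{2m+3}((N'\times S)_{(m+2)},\Zl)=H^{2m+3}(N'\times S,\Zl).
\]
This image is a finitely generated $\Zl$-module, so its $n$-torsion subgroup is finite. As $\kappa$ is injective, there are only finitely many such $\alpha\in L/n$.
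\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (1). The group $H^k_{nr}(X,\QZ)$ has finite exponent by \cite[Proposition 3.3]{CTV}. By rigidity \cite[Theorem 4.4.1]{CT1} it can be computed over a countable algebraically closed field of definition, so it is countable. The group $F_1$ is the torsion subgroup of a finitely generated group, hence finite. This gives (2).

Conversely, assume (2) and $nG=0$. Let $X$ be $X_a$ or $X_b$, constructed with $\nu$ at least the number of generators of $G_1$. After we discard finitely many $\alpha_i$, the finite intersections in Proposition \ref{prop:position} become zero. Summing over the primes $\ell\mid n$, we obtain free $\Z/n$-modules
\[
L_i\subset F_i\quad\text{with}\quad L_i\cap F_{i-1}=0,\qquad1\leq i\leq s.
\]
Here $L_1$ has rank $\nu$, and the others have infinite rank.

The group $G_i/G_{i-1}$ is a countable direct sum of cyclic groups of order dividing $n$, with at most $\nu$ summands if $i=1$. So it embeds into $L_i$. Free $\Z/n$-modules are injective, so this embedding extends to a homomorphism $h_i\colon G/G_{i-1}\to L_i$. Put $h=\sum_ih_i\colon G\to H^k_{nr}(X,\QZ)$. If $u\in G_i\setminus G_{i-1}$, then $h_i(u)\neq0$ and $h_{i'}(u)=0$ for $i'>i$. Hence $h(u)\in F_i\setminus F_{i-1}$, and $h$ is a strict embedding.
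\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:homology}]
Take $X=X_a\times\proj^{d-k}$. In \cite{Ma2}, the group $H^{d-k}(X,\HH^d(\QZ))$ is identified with the torsion of $E_2^{d-k+1,d}(X)$ and is filtered by the torsion of the subgroups $E_r^{d-k+1,d}(X)$. Since $\HH^q=0$ on $X_a$ for $q>k$, the projective bundle formula shows that the Gysin map of $X_a\times\{\mathrm{pt}\}$ is an isomorphism
\[
E_2^{1,k}(X_a)\simeq E_2^{d-k+1,d}(X).
\]
Its inverse is pushforward by the projection. Both maps come from morphisms of coniveau spectral sequences, so they identify the two filtrations.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec:Pfister}

The notation of \S\ref{sec:graded} is no longer in force. Coefficients are $\Z/2$ unless indicated, and all fields contain $\C$. We write $\bar\beta\colon H^p(-,\HH^q)\to H^{p+1}(-,\HH^q)$ for the connecting map of
\[
0\to\HH^q(\Z/2)\to\HH^q(\Z/4)\to\HH^q(\Z/2)\to0.
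\]
It commutes with Gysin maps and with $d_2$ (cf.\ \cite{Ma1}), and on complex varieties it is the reduction of $\beta$.

Let $b\in H^j(L)$ be a nonzero symbol over a field $L$. Let $P_b$ be its Pfister quadric, $C_b$ the affine cone over $P_b$ without its vertex, and $\XX_b$ the \v Cech simplicial scheme of $P_b$. Put $I^q(b)=b\cup H^{q-j}(L)$. We denote motivic cohomology by $H^{p,q}$, the generator of $H^{0,1}(L)$ by $\tau$, and the Milnor operations by $Q_i$. We need three known results.
\begin{itemize}
\item[(i)] The kernel of $H^q(L)\to H^q(L(P_b))$ is $I^q(b)$ (\cite[Theorem 2.1]{OVV}). The kernel with $\QZ$-coefficients is the same, since it is killed by $2$.
\item[(ii)] The map $H^q(L,\QZ)\to H^q_{nr}(L(P_b)/L,\QZ)$ is surjective (\cite[Theorem 3]{KS}).
\item[(iii)] There is a class $\delta\in H^{j,j-1}(\XX_b)$ with $\tau\delta=b$. Put $\mu=Q_0\cdots Q_{j-2}\delta$. Then $\bigoplus_{p>q}H^{p,q}(\XX_b)$ is a free module over $(K^M_*(L)/2)/\operatorname{Ann}(b)$, with basis
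\[
\mu^eQ_{i_1}\cdots Q_{i_r}\delta,\qquad e,r\geq0,\quad0\leq i_1<\cdots<i_r\leq j-2.
\]
This is due to Orlov, Vishik and Voevodsky; see \cite[Theorem 5.8]{Ya} and \cite{Vi}.
\end{itemize}

\begin{lemma}\label{lem:cone}
For $j\geq3$ there is an exact sequence
\[
0\to I^{q+1}(b)\xrightarrow{\ \sigma\ }H^2(C_b,\HH^q)\xrightarrow{\ \sigma'\ }I^{q-1}(b).
\]
The pullback to $C_b$ of $c\in I^{q+1}(b)$ has coniveau $\geq1$, and $\sigma(c)$ is obtained by applying $\bar\beta$ to its class in $H^1(C_b,\HH^q)$. For a hyperbolic form, all three groups are zero.
\end{lemma}

\begin{proof}
Consider first the hyperbolic form $\sum x_iy_i$ of rank $2d\geq8$. The open set $\{x\neq0\}$ of its cone is a vector bundle over $\A^d\setminus0$, and its complement has codimension $d-1\geq3$. So the cone has $H^0(-,\HH^q)=H^q(L)$ and $H^1(-,\HH^q)=H^2(-,\HH^q)=0$.

In general, the Pfister form is hyperbolic over every residue field of every term of $\XX_b$. The spectral sequence of a fibration \cite[\S8]{Ros} therefore gives
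\[
H^p(\XX_b,\HH^q)\simeq H^p(\XX_b\times C_b,\HH^q)=H^p(C_b,\HH^q),\qquad p\leq2.
\]
The triangle $\Z/2(q-1)\xrightarrow{\tau}\Z/2(q)\to\HH^q[-q]$ now yields an exact sequence
\[
H^{q+2,q-1}(\XX_b)\xrightarrow{\tau}H^{q+2,q}(\XX_b)\to H^2(C_b,\HH^q)\to H^{q+3,q-1}(\XX_b).
\]
By (iii), the parts of $H^{p,q}(\XX_b)$ with $p-q=1,2,3,4$ are freely generated by $\delta$, $Q_0\delta$, $Q_1\delta$ and $Q_0Q_1\delta$ respectively. Since $-1$ is a square, the $Q_i$ are linear over $K_*^M(L)[\tau]$. Thus $\tau Q_1\delta=Q_1b=0$, and the first map is zero. Moreover, $\tau$ identifies $H^{q+1,q}(\XX_b)$ with $I^{q+1}(b)$. So $Q_0$ identifies $I^{q+1}(b)$ with the second term, and $Q_0Q_1$ identifies $I^{q-1}(b)$ with the last. The description of $\sigma$ follows because $Q_0$ is the Bockstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $K=\C(\proj^N)$, and let $a\in H^j(K)$ be the symbol of the quadric. We may assume $a\neq0$, since otherwise $X$ is rational. A Pfister neighbor is stably birational to its Pfister quadric, so we may also assume $\C(X)=K(P_a)$.

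At each prime divisor $v$ of $\proj^N$, the Pfister form is isometric over $K$ to
\[
\langle\!\langle u_1,\dots,u_j\rangle\!\rangle\quad\text{or}\quad\langle\!\langle u_1,\dots,u_{j-1},\varpi\rangle\!\rangle,
\]
with units $u_i$ and a uniformizer $\varpi$. We use one fixed presentation for almost all $v$. Let $b_v$ be the symbol formed by the reductions of the $u_i$. Its degree is $j$ or $j-1$, hence at least $3$.

The corresponding lattices define a vector bundle with a quadratic form over an open set $B\subset\proj^N$ whose complement has codimension $\geq2$. Let $U\to B$ be the relative smooth locus of the zero scheme of this form. Its generic fiber is $C_a$. Its fiber over the generic point of $v$ is the product of $C_{b_v}$ with an affine space. So we have residue maps
\[
\partial_v\colon H^2(C_a,\HH^q)\to H^2(C_{b_v},\HH^{q-1}).
\]
They commute with $\sigma$ and $\sigma'$. Indeed, all the residues involved come from the Gysin triangle for the \v Cech simplicial scheme of $U$ over the local ring at $v$. The normal bundle of its closed fiber is trivial, so the boundary map commutes with $\tau$, $Q_0$ and $Q_1$.

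Take an element of $F_{s-1}\subset H^k_{nr}(X,\QZ)$. By (ii) it comes from some $c\in H^k(K,\QZ)$. Its pullback $c_U$ is unramified on $U$, so (i) gives $\partial_vc\in I^{k-1}(b_v)$ for every $v$. Hence $2c$ is unramified on $\proj^N$ and vanishes, that is, $c\in H^k(K,\Z/2)$. By Lemma \ref{lem:functorial}(1) and \eqref{eqn:defF}, the class $\beta c_U$ lies in $E_3^{1,k}(U)$. Reducing modulo $2$, we obtain
\begin{equation}\label{eqn:d2}
\bar\beta\,d_2c_U=0\quad\text{in }H^3(U,\HH^{k-1}).
\end{equation}

After removing a further subset of codimension $2$ from $B$, we may represent $c$ on the complement of a smooth divisor $D\subset B$. Let $i\colon U_D\to U$ be its inverse image. The residue of $c$ in $H^{k-1}(U_D)$ has coniveau $\geq1$, so it defines a class $\varepsilon\in H^1(U_D,\HH^{k-2})$. By the definition of the differential in the coniveau spectral sequence, $d_2c_U=i_*\varepsilon$.

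Now \eqref{eqn:d2} says that $i_*\bar\beta\varepsilon=0$. By the localization sequence, $\bar\beta\varepsilon$ is the residue of an element of $H^2(U\setminus U_D,\HH^{k-1})$. The restriction $y\in H^2(C_a,\HH^{k-1})$ of this element satisfies
\[
\partial_vy=\sigma(\partial_vc)\quad\text{for all }v.
\]
Consequently $\sigma'(y)\in I^{k-2}(a)\subset H^{k-2}(K)$ has no residues on $\proj^N$, and it is zero because $k>2$. By Lemma \ref{lem:cone}, $y=\sigma(c')$ for some $c'\in I^k(a)$. The injectivity of $\sigma$ for the symbols $b_v$ gives $\partial_vc'=\partial_vc$ for all $v$. Therefore $c=c'$ is a multiple of $a$, and it vanishes on $X$.
\end{proof}

\end{document}
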